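# A short proof of Poineau's compactification and GAGA theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poineau attached to every variety $X$ over $\mathbf C$, or over a complete non-trivially valued non-Archimedean field, a canonical compactification $X^\urcorner$ of $X^{\rm an}$ with the same coherent sheaves as $X$. We give a short proof of his two main theorems. We realize $X^\urcorner$ as a level set of an explicit proper function, and we base GAGA on one Hartogs-type computation with Laurent series. The same computation compares coherent cohomology in all degrees.

## 1. Statements

Let $k$ be $\mathbf C$ or a complete non-trivially valued non-Archimedean field. A *variety* is a separated $k$-scheme of finite type.

Let $X^{\rm hyb}$ be the analytification of a variety $X$ over the Banach ring $(k,\max(|\cdot|_0,|\cdot|))$, where $|\cdot|_0$ is the trivial absolute value. A point $x$ consists of a scheme point $\rho(x)\in X$ and an absolute value on its residue field that restricts to $|\cdot|^{\varepsilon(x)}$ on $k$, with $\varepsilon(x)\in[0,1]$. Let $\mathcal H(x)$ be the completed residue field. On affine space, the sections of $\mathcal O$ are the functions $x\mapsto f(x)\in\mathcal H(x)$ that are locally uniform limits of rational functions without poles. In general one divides by the equations of $X$ and glues. We write $X_0$, $X_1$, $X_{>0}$ for the loci $\varepsilon=0$, $\varepsilon=1$, $\varepsilon>0$.

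Let $X^\beth\subset X_0$ be the set of points having a center on $X$. If $X$ is closed in $\mathbf A^n$, then $X^\beth=\{x\in X_0:|T_i(x)|\le1\text{ for all }i\}$. The valuative criteria give
$$(U\cup V)^\beth=U^\beth\cup V^\beth,\qquad (U\cap V)^\beth=U^\beth\cap V^\beth,\qquad (f^{\rm hyb})^{-1}(X'^{\,\beth})=X^\beth \tag{1}$$
for $U,V$ open in $X$ and $f\colon X\to X'$ proper. In particular, $X^\beth=X_0$ if $X$ is proper.

For $\alpha>0$ with $\alpha\varepsilon(x)\le1$, raising the absolute value to the power $\alpha$ gives a point $x^\alpha$. This operation is the *flow*. Put $X^+=X^{\rm hyb}\setminus X^\beth$, and let $q\colon X^+\to X^\urcorner$ be the quotient by the flow, with structure sheaf $q_*\mathcal O$. For a coherent sheaf $F$ on $X$, put $F^\urcorner=q_*(\rho^*F|_{X^+})$.

**Theorem A.**

1. $X^\urcorner$ is a compact Hausdorff locally ringed space with coherent structure sheaf.
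2. The natural morphism $X^{\rm an}\to X^\urcorner$ is an open immersion with dense image.
3. A proper morphism $f\colon X\to X'$ induces, functorially, a morphism $f^\urcorner\colon X^\urcorner\to (X')^\urcorner$.
4. If $X$ is Cohen–Macaulay, $(R_n)$, $(S_n)$, reduced, normal or regular, so is $X^\urcorner$. If a proper morphism $f$ is a closed immersion, surjective, finite, flat or étale, so is $f^\urcorner$.

**Theorem B.**

1. The functor $F\mapsto F^\urcorner$ is an equivalence $\operatorname{Coh}(X)\to\operatorname{Coh}(X^\urcorner)$.
2. The natural map $H^i(X,F)\to H^i(X^\urcorner,F^\urcorner)$ is bijective for all coherent $F$ and all $i\ge0$.

### Previous work and what is new

Theorem A, Theorem B(1) and the case $i=0$ of Theorem B(2) are the main results of Poineau [P]. Song [So] had independently constructed the topological compactification for quasi-projective $X$. Later work such as [R] relies on [P], and I know of no other treatment of the full statements.

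The simplifications are the following.

- **Topology.** Both [P] and [So] use algebraic compactifications and prove separation and compactness by separate arguments. Here both follow from Lemma 1, which needs only a finite affine cover.
- **The flow.** One homotopy argument (Lemma 3) replaces the theory of flow-connected, flow-open and over-flow-connected sets in [P, §2], including its uses of Zorn's lemma.
- **GAGA.** One statement (Proposition 5) gives the cohomology comparison, full faithfulness and the last step of algebraization. We need no Stein exhaustions and no meromorphic sections on $X^{\rm an}$.

Theorem B(2) is new for $i>0$. Section 6 explains why the counterexample to it proposed in [P] fails, and identifies a step of [P] that our argument repairs.

From [P] I keep the flat descent argument for A(4), and the plan of extending a sheaf across a boundary divisor in order to apply classical GAGA. Normalizing valuations by a level set is a familiar device [F, BJ]. Flow invariance of analytic functions goes back to [P10, §1.3].

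## 2. Background

We use no result of [P], only the following general foundations, on which [P] also relies.

Subsets $B$ of a hybrid space will be locally closed and will carry the sheaf-theoretic restriction of $\mathcal O$. Call $B$ *Stein* if every coherent sheaf on it is generated by finitely many global sections and has no higher cohomology. Taking global sections is then exact and identifies $\operatorname{Coh}(B)$ with the finitely presented $\mathcal O(B)$-modules.

**(F1) Analytification.** The space $X^{\rm hyb}$ is locally compact and Hausdorff, and closed polydiscs are compact [B09, §1]. The sheaf $\mathcal O$ is coherent with Noetherian stalks [P13]. The map $\varepsilon$ is open [LP, 6.4.1]. Analytification preserves closed immersions and proper, surjective, finite and étale morphisms [LP, 6.5.3, 6.6.9], [Be, 8.8].

**(F2) Fibers.** The local homomorphism from $\mathcal O_{X^{\rm hyb},x}$ to the local ring at $x$ of the classical analytification over $(k,|\cdot|^{\varepsilon(x)})$ is flat [Be, 4.3]. In particular, the local rings of $(\mathbf A^n)^{\rm hyb}$ are regular of dimension at most $n$.

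**(F3) Boxes.** A *box* is a set
$$K=\{\varepsilon\in V,\ s_i\le|T_i|\le t_i\text{ for all }i\}\subset(\mathbf A^n)^{\rm hyb},$$
where $0\le s_i\le t_i$ and $V$ is $\{0\}$, $\{1\}$ or $[0,1]$. Boxes are Stein, by Theorems A and B for rational domains [LP, 8.3.6, 8.3.9]. (If some $t_i=0$, pass to the limit.) The ring $\mathcal O(K)$ consists of the Laurent series $\sum a_uT^u$ over $k$, with $u_i\ge0$ whenever $s_i=0$, such that $\sum_u\sup_W|a_uT^u|<\infty$ for some neighborhood $W$ of $K$ [LP, 1.4.11], [P13, 2.8].

We also use two standard facts of sheaf theory.

**(S1)** Gluing and Čech complexes work for finite closed covers. Coherence can be tested on such a cover, by lifting a presentation of a stalk.

**(S2)** If $K$ is a decreasing intersection of compact sets $K_m$, then $H^*(K,E)=\varinjlim H^*(K_m,E)$. Coherent sheaves on $K$, and isomorphisms between them, extend to some $K_m$, since they are given by finitely many matrices and identities on a finite compact cover.

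## 3. Proof of Theorem A

Call a function $\gamma$ *homogeneous* if $\gamma(x^\alpha)=\alpha\gamma(x)$. A *gauge* for $X$ is a continuous, proper, homogeneous function $g\colon X^{\rm hyb}\to[0,\infty)$ such that $g\ge\varepsilon$ and $g^{-1}(0)=X^\beth$.

**Lemma 1.** *Every variety has a gauge.*

*Proof.* Let $U\subset X$ be an affine open, and let $T_1,\dots,T_n$ generate $\mathcal O(U)$. Then
$$g_U=\max(\varepsilon,\log|T_1|,\dots,\log|T_n|)$$
is a gauge for $U$. Extend it by $+\infty$ to $X^{\rm hyb}$. The extension is continuous, because for real $c$ the set $\{g_U<c\}$ is open and the set $\{g_U\le c\}$ is compact, hence closed.

Take $g=\min_U g_U$ over a finite affine cover. Its sublevel sets are finite unions of compact sets, and its zero set is $\bigcup U^\beth=X^\beth$. ∎

Let $\Delta=\{(x,\alpha)\in X^{\rm hyb}\times\mathbf R_{>0}:\alpha\varepsilon(x)\le1\}$. Define continuous maps $p,\Phi\colon\Delta\to X^{\rm hyb}$ by $p(x,\alpha)=x$ and $\Phi(x,\alpha)=x^\alpha$.

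**Lemma 2.** *There is a natural isomorphism $\Phi^{-1}\mathcal O\simeq p^{-1}\mathcal O$ that is the identity along $\alpha=1$. Moreover, $(X_1,\mathcal O|_{X_1})=X^{\rm an}$.*

*Proof.* First let $X=\mathbf A^n$. The map $p$ is open. Hence $p^{-1}\mathcal O$ is the sheaf of functions $(x,\alpha)\mapsto f(x,\alpha)\in\mathcal H(x)$ that are locally uniform limits of rational functions of $x$ without poles.

The fields $\mathcal H(x)$ and $\mathcal H(x^\alpha)$ coincide, and their absolute values differ by the exponent $\alpha$. Since $\alpha$ is locally bounded away from $0$ and $\infty$, this exponent does not affect local uniform convergence. So $p^{-1}\mathcal O$ is invariant under the involution $(x,\alpha)\mapsto(x^\alpha,1/\alpha)$ of $\Delta$, which exchanges $p$ and $\Phi$.

The resulting isomorphism is $k[T]$-linear and commutes with pullback by polynomial maps. It therefore passes functorially to affine varieties, and glues.

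For the second assertion we may again take $X=\mathbf A^n$. The flow identifies $X_{>0}$ with $X_1\times(0,1]$. For $0<b<1$, a sequence of rational functions converges uniformly (respectively, uniformly to zero) on $V\times(b,1]$ if and only if it does so on $V\times\{1\}$. Thus the two sheaves have the same stalks. ∎

Let $B$ be a flow-stable subset, and let $\gamma\colon B\to[0,\infty]$ be continuous and homogeneous with $\gamma\ge\varepsilon$. Let $A$ be one of the sets $\{\gamma\le1\}$, $\{\gamma=1\}$, $\{\gamma\ge1\}$. If $A$ meets every orbit in $B$, we say that $B$ *flows onto* $A$.

**Lemma 3.** *If $B$ flows onto $A$, then restriction is an equivalence $\operatorname{Coh}(B)\to\operatorname{Coh}(A)$ and preserves cohomology.*

*Proof.* In the three cases, let $a$ be $1/\max(1,\gamma)$, $1/\gamma$ or $1/\min(1,\gamma)$ respectively. Since $A$ meets every orbit, $a$ is a continuous function $B\to\mathbf R_{>0}$. Also $a\varepsilon\le1$. So
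$$\psi\colon B\times[0,1]\to B,\qquad \psi(x,t)=x^{a(x)^t},$$
is a homotopy from the identity to a retraction $s\colon B\to A$. Lemma 2 gives $\psi^{-1}\mathcal O\simeq\pi^{-1}\mathcal O$, where $\pi$ is the projection to $B$. In particular $s^{-1}(\mathcal O|_A)\simeq\mathcal O|_B$.

Let $E$ be coherent on $B$. Locally, $\psi^{-1}E$ is the cokernel of a matrix with entries in $\pi^{-1}\mathcal O$. It is therefore locally constant, hence constant, on each segment $\{x\}\times[0,1]$. By proper base change, its restrictions to $t=0$ and $t=1$ are both isomorphic to $\pi_*\psi^{-1}E$, and both restrictions preserve cohomology.

Thus $E\simeq s^{-1}(E|_A)$ naturally, and $s^{-1}$ is a quasi-inverse to restriction. Also, the composite
$$H^*(B,E)\longrightarrow H^*(A,E)\xrightarrow{\ s^*\ }H^*(B,s^{-1}(E|_A))$$
is bijective. Since $s$ is a retraction, $s^*$ is injective, so both arrows are bijective. ∎

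*Proof of Theorem A.* (1) Choose a gauge $g$ and put $S=\{g=1\}$. This is a compact Hausdorff space. The map $x\mapsto x^{1/g(x)}$ is a continuous retraction $X^+\to S$, hence a quotient map, and its fibers are the orbits. So we may identify it with $q$. For $V$ open in $S$, the set $q^{-1}(V)$ flows onto $V$. By Lemma 3,
$$X^\urcorner=(S,\mathcal O|_S),\qquad F^\urcorner=\rho^*F|_S. \tag{2}$$

(2) The map $q$ sends $X_1$ homeomorphically onto the open subset $S\cap X_{>0}$ of $S$, with inverse $x\mapsto x^{1/\varepsilon(x)}$. For $V$ open in this subset, $q^{-1}(V)$ also flows onto $q^{-1}(V)\cap X_1$, using $\gamma=\varepsilon$. Lemmas 2 and 3 show that $X^{\rm an}\to X^\urcorner$ is an open immersion. Since $\varepsilon$ is open, $X_{>0}$ is dense in $X^+$, so the image is dense.

(3) The map $f^{\rm hyb}$ commutes with the flow and sends $X^+$ to $(X')^+$ by equation (1). It therefore descends functorially to the quotients. If $g'$ is a gauge for $X'$, then $g'\circ f^{\rm hyb}$ is a gauge for $X$. With these choices, $f^\urcorner$ is the restriction
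$$f^{\rm hyb}\colon (f^{\rm hyb})^{-1}(S')\longrightarrow S', \tag{3}$$
a morphism of locally ringed spaces.

(4) By equation (2), the local rings of $X^\urcorner$ are local rings of $X^{\rm hyb}$. The listed properties of $X$, and flatness of $f$, pass to classical analytifications over a complete valued field [SGA1, XII 2.1, 3.1], [B90, §§3.4–3.5], [D, 3.4]. They descend along the faithfully flat maps of (F2). The other listed properties of $f$ hold for $f^{\rm hyb}$ by (F1). They pass to the restriction in equation (3), which is a closed map with the same fibers and the same maps of local rings. ∎

## 4. Cohomology and full faithfulness

The next lemma is the hybrid form of an observation of Berkovich [B90, 3.5.1]; compare [P, §2.3].

**Lemma 4.** *For $B=X^{\rm hyb}$ or $B=X^\beth$, pullback is an equivalence $\operatorname{Coh}(X)\to\operatorname{Coh}(B)$ and preserves cohomology.*

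*Proof.* If $X=\mathbf A^n$, then $X^\beth$ is a box, and $X^{\rm hyb}$ flows onto the box $\{|T_i|\le e\text{ for all }i\}$, where $e=\exp(1)$. On either box, every nonzero monomial $aT^u$ has supremum at least $1$. By (F3), both boxes are Stein with ring of functions $k[T]$. This proves the lemma for $\mathbf A^n$.

For affine $X$, restrict to the sheaves killed by its ideal. For general $X$, glue and compare Čech complexes over a finite affine cover, using equation (1) and (S1) for $X^\beth$. ∎

**Proposition 5 (Hartogs theorem).** *Let $Y$ be a variety, and let $Z\subset Y$ be a closed subscheme locally defined by one equation, possibly zero. Let $E$ be a coherent module over $\mathcal O_{Y^{\rm hyb}}|_{Z^{\rm hyb}}$. Then*
$$H^*(Z^{\rm hyb},E)\xrightarrow{\ \sim\ }H^*(Z^+,E).$$

*Proof.* **Reduction to affine space.** The claim is that the cohomology with supports $H^*_{Z^\beth}(Z^{\rm hyb},E)$ vanishes. By excision, equation (1) and Mayer–Vietoris for closed supports, induction on the size of an affine cover reduces us to the case where $Y$ is affine and $Z=V(h)$. Embed $Y$ in $\mathbf A^{n+1}$ by functions $(T_1,\dots,T_n,h)$ and push $E$ forward. We may now assume that $Y=\mathbf A^{n+1}$ and $Z=\{h=0\}$.

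Use the gauge $\max(\varepsilon,\log|T_1|,\dots,\log|T_n|)$. Then $Z^{\rm hyb}$ flows onto the box
$$D=\{h=0,\ |T_i|\le e\text{ for all }i\},$$
and $Z^+$ flows onto the union of its faces
$$K_0=D\cap\{\varepsilon=1\},\qquad K_i=D\cap\{|T_i|=e\}\quad(1\le i\le n).$$
It suffices to compare cohomology on $D$ and on $\bigcup K_i$.

**Reduction to $E=\mathcal O$.** Since $D$ is Stein, $E|_D$ has a resolution by free modules of finite rank. By (F2), its $(n+1)$-st syzygy is locally free. As $D$ is Stein, this syzygy is a direct summand of a free module of finite rank. By the five lemma we may therefore take $E=\mathcal O$.

**The computation.** For $I\subset\{0,\dots,n\}$ put $K_I=\bigcap_{i\in I}K_i$, with $K_\emptyset=D$. All these sets are boxes, so we must show that the augmented Čech complex
$$C^m=\bigoplus_{|I|=m}\mathcal O(K_I)$$
is exact. As in Serre's computation for projective space, we sort the monomials $T^uh^j$ by the set $J=\{i:u_i<0\}$. By (F3), this splits $C$ into subcomplexes $C_J$ indexed by $J\subset\{1,\dots,n\}$. Only the sets $I\supset J$ contribute to $C_J$.

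Suppose some $i\in\{1,\dots,n\}$ is not in $J$. A series without negative powers of $T_i$ has the same convergence condition near $|T_i|=e$ as near $|T_i|\le e$. So each restriction from $K_I$ to $K_{I\cup\{i\}}$ is bijective on $J$-parts. Up to a shift, $C_J$ is then the cone of an isomorphism, and is exact.

If $J=\{1,\dots,n\}$, the complex $C_J$ consists of the single injection
$$\mathcal O(K_J)_J\longrightarrow\mathcal O(K_{J\cup\{0\}})_J.$$
An element of the target is a series $\sum a_{uj}T^uh^j$ over $k$, with all $u_i<0$ and $j\ge0$, such that
$$\sum|a_{uj}|\,r^{u_1+\dots+u_n}\eta^j<\infty$$
for some $1<r<e$ and $0<\eta<1$. The geometric series $\sum r^{u_1+\dots+u_n}\eta^j$ also converges. So the inequality persists when $|a_{uj}|$ is replaced by $\max(1,|a_{uj}|)$, which bounds $|a_{uj}|^\varepsilon$ for all $\varepsilon\in[0,1]$. Hence the series lies in $\mathcal O(K_J)$, and $C_J$ is exact. ∎

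*Proof of Theorem B(2) and of full faithfulness.* Apply in turn Lemma 4, Proposition 5 with $Z=Y=X$, and Lemma 3 with equation (2):
$$H^*(X,F)=H^*(X^{\rm hyb},\rho^*F)=H^*(X^+,\rho^*F)=H^*(X^\urcorner,F^\urcorner).$$
In the chain
$$\operatorname{Coh}(X)\to\operatorname{Coh}(X^{\rm hyb})\to\operatorname{Coh}(X^+)\to\operatorname{Coh}(X^\urcorner),$$
the outer functors are equivalences. The middle one is fully faithful, by Proposition 5 applied to $\mathcal Hom$ sheaves. ∎

## 5. Essential surjectivity

Fix a coherent sheaf $M$ on $X^+$. We must show that it comes from $X$.

By Nagata's theorem and a blow-up, write $X=Y\setminus Z$, with $Y$ proper and $Z$ an effective Cartier divisor with ideal $\mathcal I$. For $U$ open in $Y$, put
$$N_U=U^\beth\setminus X^\beth,\qquad N_U^*=N_U\setminus Z^{\rm hyb}\subset X^+.$$
The sets $N_U$ are closed in $N_Y=Y_0\setminus X^\beth$. By equation (1), their formation commutes with finite unions and intersections.

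The next proof is the usual construction of formal models [BL, 5.6], as in [P, §5.1].

**Lemma 6.** *The sheaf $M|_{N_Y^*}$ extends to a coherent sheaf on $N_Y$.*

*Proof.* A *model over $U$* is a coherent extension of $M|_{N_U^*}$ to $N_U$ without $\mathcal I$-torsion. A *chart* is an affine open $U$ on which $\mathcal I=(h)$.

**Models over a chart.** We have $N_U=\{x\in U^\beth:|h(x)|<1\}$. Embed $U$ in affine space by $(T_1,\dots,T_n,h)$. Using $\gamma=-\log|h|$, the sets $N_U$ and $N_U^*$ flow onto the intersections of $U^{\rm hyb}$ with the boxes
$$K=\{\varepsilon=0,\ |T_i|\le1,\ |h|\le1/e\},\qquad K^*=K\cap\{|h|=1/e\}.$$
A nonzero monomial with a negative power of $h$ has supremum at least $1$ on $K^*$. A convergent series contains only finitely many of these, so $\mathcal O(K^*)=\mathcal O(K)[1/h]$. Dividing by the ideal of $U$, we find that $N_U$ and $N_U^*$ are Stein and that
$$\mathcal O(N_U^*)=\mathcal O(N_U)[1/h]. \tag{4}$$

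Clearing denominators in a presentation matrix of $M|_{N_U^*}$ gives a coherent extension to $N_U$. Its $h$-power torsion is coherent: at each point $\ker h^m=\ker h^{m+1}$ for some $m$, this equality persists nearby, and there all later kernels agree. Dividing by the torsion gives a model.

**Comparison of models.** By equation (4), a model over a chart is determined by a finitely generated $\mathcal O(N_U)$-submodule of $M(N_U^*)$ that spans it after inverting $h$. So a morphism of models $L\to L'$ inducing the identity on $M$ is injective, and is unique if it exists. In that case we write $L\subset L'$. Any two models satisfy $\mathcal I^mL\subset L'$ for large $m$. By uniqueness and a finite cover by charts, these statements hold over every open $U$.

**Gluing.** It suffices to construct a model over $U\cup U'$ from models $L$ over $U$ and $L'$ over $U'$. After multiplying $L$ by a power of $\mathcal I$, we have
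$$\mathcal I^mL'\subset L\subset L'\quad\text{over }U\cap U'$$
for some $m$. Let $W\subset U'$ be the subscheme defined by $\mathcal I^m$. Then $L'/\mathcal I^mL'$ is a coherent sheaf on $W^\beth$. By Lemma 4 it comes from a coherent sheaf on $W$, and $L/\mathcal I^mL'$ comes from a coherent subsheaf over $W\cap U$.

On a Noetherian scheme, a coherent subsheaf given over an open set extends to a coherent subsheaf over the whole scheme [H, Ex. II.5.15]. The inverse image in $L'$ of such an extension is a model over $U'$ that equals $L$ over $U\cap U'$. Glue it to $L$ by (S1). ∎

*End of the proof of Theorem B.* Extend a gauge $g$ for $X$ by $+\infty$ on $Z^{\rm hyb}$. As in Lemma 1, it is continuous on the compact space $Y^{\rm hyb}$. Put
$$\Omega=\{g>0\}=X^+\sqcup Z^{\rm hyb}.$$

**Step 1: $M$ extends to a coherent sheaf $\overline M$ on $\Omega$.** Let $L$ be the extension given by Lemma 6. By (S2), for small $\delta>0$, its restriction to $\{g\ge1,\ \varepsilon=0\}$ extends to $\{g\ge1,\ \varepsilon\le\delta\}$, and its identification with $M$ extends to $\{g=1,\ \varepsilon\le\delta\}$. Glue this sheaf to $M|_A$, where
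$$A=\{0<g\le1,\ \varepsilon\le\delta\}.$$
We obtain a coherent sheaf on $\Omega\cap\{\varepsilon\le\delta\}$. Since $\Omega$ flows onto this set, using $\gamma=\varepsilon/\delta$, the sheaf extends to a coherent sheaf $\overline M$ on $\Omega$. Since $X^+$ flows onto $A$, using $\gamma=\max(g,\varepsilon/\delta)$, we have $\overline M|_{X^+}\simeq M$.

**Step 2: restriction $\operatorname{Coh}(\Omega)\to\operatorname{Coh}(Y_1)$ is fully faithful.** Let $E$ be coherent on $\Omega$. For each $m\ge1$, the set $\Omega$ flows onto $Y_1\cup\{g\ge m\}$, using $\gamma=\max(\varepsilon,g/m)$. These compact sets decrease to $Y_1\cup Z^{\rm hyb}$. By Lemma 3, (S2) and (S1),
$$E(\Omega)=E(Y_1\cup Z^{\rm hyb})=E(Y_1)\times_{E(Z_1)}E(Z^{\rm hyb}).$$
As $Z$ is proper, $Z^+=Z_{>0}$, which flows onto $Z_1$. Proposition 5 therefore gives $E(Z^{\rm hyb})=E(Z_1)$. Hence $E(\Omega)=E(Y_1)$. Applying this to $\mathcal Hom$ sheaves proves the claim.

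**Step 3: algebraization.** Every coherent sheaf on $Y_1=Y^{\rm an}$ is algebraic, by classical GAGA for the proper variety $Y$ [SGA1, XII 4.4], [B90, §3.4]. So $\overline M|_{Y_1}\simeq G^{\rm an}$ for some coherent $G$ on $Y$. Step 2 gives $\overline M\simeq\rho^*G|_\Omega$. Restricting to $X^+$ shows that $M$ comes from $G|_X$. ∎

## 6. Two remarks on [P]

Numbers refer to the arXiv version of March 2025.

**Higher cohomology.** Remark 5.19 of [P] asserts that $H^2((\mathbf A^2)^+,\mathcal O)\ne0$, contrary to Theorem B(2). It uses the cover $U_0=\{\varepsilon>0\}$, $U_i=\{|T_i|>1\}$ for $i=1,2$, and takes entire functions as cocycles on $U_0\cap U_1\cap U_2$. An entire function is already a section on $U_0\cap U_1$, so these cocycles are coboundaries.

**The last step of algebraization.** The proof in [P] ends with Corollary 5.15, which states that coherent sheaves isomorphic over $\{\varepsilon>0\}$ are isomorphic. This fails in the stated generality. A nontrivial algebraic line bundle on a smooth affine complex curve $X$ is analytically trivial, hence trivial on $X_{>0}$. By full faithfulness it remains nontrivial on $X^+$. Step 2 above proves the statement on $\Omega$, which is all that is needed.
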